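\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title[The P\'olya--Szeg\H{o} inequality in Bessel potential spaces]{Failure of the P\'olya--Szeg\H{o} inequality in Bessel potential spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetrization, polarization, fractional Laplacian, Bessel potential spaces}
\subjclass[2020]{26D10, 46E35, 35R11}

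\begin{document}

\begin{abstract}
We study the effect of symmetrization on the $L^p$ norm of $(-\Delta)^{s/2}u$, for $0<s<2$. If $p=2$ and $s\le1$, it is classical that Schwarz symmetrization does not increase this norm. We show that this principle extends to no other exponent $p$: in every dimension it fails for all $s$ when $p<2$, and for all $p\ne2$ when $s>\sqrt2-1$. For Steiner symmetrization and for polarization, we prove that it holds if and only if $p=2$ and $s\le1$. The same results hold for the Bessel norm. For Schwarz symmetrization, a region with $p>2$ and small $s$ remains undecided. As $s$ tends to zero, we prove the inequality with a constant $1+O(s)$.
\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{12cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{PS}
\|(-\Delta)^{s/2}u^*\|_{L^p(\R^N)}\le\|(-\Delta)^{s/2}u\|_{L^p(\R^N)}\qquad\mbox{for every nonnegative } u\in C_c^\infty(\R^N),
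\end{equation}
where $u^*$ is the Schwarz symmetrization of $u$, that is, its radially nonincreasing rearrangement. It is a fractional version of the P\'olya--Szeg\H{o} inequality $\|\nabla u^*\|_p\le\|\nabla u\|_p$, which holds for every $1\le p\le\infty$. The classical inequality is the standard tool for reducing variational problems in $W^{1,p}$ to radial ones, see \cite{Ba,PS}.\\

There are two common ways to measure fractional smoothness in $L^p$. The first one uses the Gagliardo seminorm
\[
[u]_{s,p}^p=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,\qquad 0<s<1.
\]
Almgren and Lieb \cite{AL} proved that $[u^*]_{s,p}\le[u]_{s,p}$ for every $1\le p<\infty$, and the cases of equality were found by Frank and Seiringer \cite{FS}. The second one uses the norms $\|(-\Delta)^{s/2}u\|_p$ and $\|(1-\Delta)^{s/2}u\|_p$. These define the Riesz and Bessel potential spaces \cite{St}, and with them the capacities of nonlinear potential theory \cite{AH}.

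For $p=2$ the two scales coincide, so \eqref{PS} holds for $p=2$ and $0<s\le1$, see also \cite{LL,Pa}. In that case it holds for Steiner symmetrization and polarization as well \cite{Ba,BS}. For $p\ne2$ the spaces are different, and the result of Almgren and Lieb says nothing about \eqref{PS}. The question comes up, for instance, in the work of Iula, Maalaoui and Martinazzi \cite{IMM} on fractional Moser--Trudinger inequalities. They use the case $p=2$ and point out that no $L^p$ version seemed to be available.\\

Several weaker principles hold for all $p$. The Riesz rearrangement inequality allows one to symmetrize $f=(-\Delta)^{s/2}u$ instead of $u$, as Lieb did for the Hardy--Littlewood--Sobolev inequality \cite{Li}. This leads to comparisons of mass concentration, see Ferone and Volzone \cite{FV}. For sources in $L^1$, a sharp isocapacitary inequality was recently proved by Tang and Wang \cite{TW}. None of these results compares the norms of $(-\Delta)^{s/2}u$ and $(-\Delta)^{s/2}u^*$. At order two the obstruction is simply that $u^*$ may have corners, see Cianchi \cite{Ci}. We know of no earlier proof or counterexample for \eqref{PS} with $p\neq2$ and $0<s<1$.

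\section{Main results}

\subsection{Schwarz symmetrization}
Our first result answers the question in the negative. The failure is not caused by a loss of regularity, since both $u$ and $u^*$ can be taken smooth.

\begin{theorem}\label{main1}
Let $N\ge1$ and $0<s<2$. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $1\le p<2$;
\item[(b)] $p=2$ and $s>1$;
\item[(c)] $2<p<\infty$ and $(1-s)\,p<2$;
\item[(d)] $2<p\le\infty$ and $s\,(p-1)>1$.
\end{itemize}
Then there exists a nonnegative $u\in C_c^\infty(\R^N)$, whose superlevel sets are balls, such that $u^*\in C_c^\infty(\R^N)$ and
\[
\|(-\Delta)^{s/2}u^*\|_p>\|(-\Delta)^{s/2}u\|_p .
\]
In particular, if $s>\sqrt2-1$ or $s\,p>\sqrt2$, then \eqref{PS} holds if and only if $p=2$ and $s\le1$.
\end{theorem}

The last statement covers the operators $(-\Delta)^{1/4}$ and $(-\Delta)^{1/2}$ for all $p$. It also covers the Moser--Trudinger case $s\,p=N$ whenever $N\ge2$.

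All the examples are obtained by sliding some level sets of a radial function across a region where it is constant. This is the classical way to produce nonradial cases of equality for $\|\nabla u\|_p$, see Brothers and Ziemer \cite{BZ}. For a nonlocal operator the sliding changes the norm, and we have to control the sign of the change. In cases (a) and (d) we move a concentrated bump on the top plateau. Case (c) is more delicate. There we insert a thin plateau exactly where $f=(-\Delta)^{s/2}u$ vanishes, so that the weight $|f|^{p-2}$ degenerates. This is what produces counterexamples for $p$ arbitrarily close to $2$ from above. Case (b) is included for completeness. It rests on the change of sign of the kernel of $(-\Delta)^s$ at $s=1$, which Musina and Nazarov \cite{MN} used for truncations.

\subsection{Steiner symmetrization, polarization and Bessel norms}
For the other standard rearrangements we obtain a complete answer.

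\begin{theorem}\label{main2}
Let $N\ge1$, $0<s<2$ and $1\le p\le\infty$. Let $u\mapsto u^\sharp$ be either the Steiner symmetrization in $k$ variables, with $1\le k\le N-1$, or the polarization with respect to a half-space. Then
\[
\|(-\Delta)^{s/2}u^\sharp\|_p\le\|(-\Delta)^{s/2}u\|_p\qquad\mbox{for every nonnegative } u\in C_c^\infty(\R^N)
\]
if and only if $p=2$ and $s\le1$.
\end{theorem}

\begin{corollary}\label{bessel}
Theorems \ref{main1} and \ref{main2} remain true with $(1-\Delta)^{s/2}$ in place of $(-\Delta)^{s/2}$.
\end{corollary}

\subsection{Small values of $s$}
For Schwarz symmetrization our classification is not complete. Theorem \ref{main1} leaves out the region
\begin{equation}\label{window}
0<s\le\sqrt2-1,\qquad \frac{2}{1-s}\le p\le1+\frac1s .
\end{equation}
For fixed $p$ and small $s$, the next result limits the size of any possible failure.

\begin{theorem}\label{main3}
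Let $N\ge1$, $1<p<\infty$ and $0<s<1/p$. For every nonnegative $u\in C_c^\infty(\R^N)$ we have
\[
\|(-\Delta)^{s/2}u^*\|_p\le B_s\,H_s\,\|(-\Delta)^{s/2}u\|_p,
\]
where $B_s$ and $H_s$ are given by \eqref{Bs} and \eqref{Hs}. Moreover, $B_s\,H_s\le1+C(N,p)\,s$ for $s\le1/(2p)$.
\end{theorem}

We end this section with what remains open. We do not know whether \eqref{PS} holds anywhere in the region \eqref{window}. By Theorem \ref{main2}, a proof could not rely on the monotonicity of the norm under polarization or Steiner symmetrization. Our examples also do not decide whether balls minimize the nonlinear Riesz capacities among sets of given volume. They only rule out the proof of this property by symmetrization of arbitrary test functions.

\section{Preliminaries}

\subsection{Notation and functional framework}
We write $B_r$ for the open ball of radius $r$ centered at the origin, $\sigma_N$ for the measure of the unit sphere (so $\sigma_1=2$), and $e$ for a unit vector. We set $J(t)=|t|^{p-2}t$ and $\cL=(-\Delta)^{s/2}$. For a bounded function $u$ with bounded second derivatives,
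\begin{equation}\label{defL}
\cL u(x)=\frac{c_{N,s}}{2}\int_{\R^N}\frac{2u(x)-u(x+\xi)-u(x-\xi)}{|\xi|^{N+s}}\,d\xi,\qquad
c_{N,s}=\frac{s\,2^{s-1}\,\Gamma(\frac{N+s}{2})}{\pi^{N/2}\,\Gamma(1-\frac s2)} .
\end{equation}
The same operator on the real line is denoted by $\Lambda$. If $W(x)=v(x\cdot e)$, then $\cL W(x)=\Lambda v(x\cdot e)$. If $u\equiv t$ on an open set $P$, then
\begin{equation}\label{flat}
\cL u(x)=c_{N,s}\int_{\R^N\setminus P}\frac{t-u(y)}{|x-y|^{N+s}}\,dy\qquad\mbox{for } x\in P .
\end{equation}
If $u\in C_c^\infty(\R^N)$, then $\cL u$ is smooth, it is $O(|x|^{-N-s})$ together with all its derivatives, and $\int\cL u\,dx=0$. Rearrangements of such a function are Lipschitz with compact support. For them $\cL$ is understood in the sense of distributions, and the norm is $+\infty$ if the result is not in $L^p$.

The Steiner symmetrization in $k$ variables replaces $u(x',\cdot)$ by its Schwarz symmetrization in $\R^k$, for each $x'\in\R^{N-k}$. Given an open half-space $H$ and the reflection $\varsigma$ across $\partial H$, the polarization of $u$ equals $\max\{u,u\circ\varsigma\}$ in $H$ and $\min\{u,u\circ\varsigma\}$ outside $H$. All these rearrangements act on each superlevel set separately.

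We denote by $\cR$ the class of nonzero, radially nonincreasing functions in $C_c^\infty(\R^N)$. They are nonnegative. We fix once and for all $\chi\in\cR$ with $\chi=1$ on $B_1$.

\begin{lemma}\label{lm:top}
For every $0<s<2$ and every integer $j\ge0$ we have $\Delta^j\cL\chi>0$ in $B_1$. In particular, $\cL\chi(z)>\cL\chi(0)>0$ for $0<|z|<1$.
\end{lemma}

\begin{proof}
We have $\Delta|x|^{-q}=q\,(q+2-N)\,|x|^{-q-2}>0$ for $q>N$ and $x\ne0$. The first claim follows by differentiating \eqref{flat}. The second one holds because $\cL\chi$ is radial and strictly subharmonic in $B_1$.
\end{proof}

\subsection{Sliding level sets}

\begin{lemma}\label{lm:slide}
Let $w,\psi\in\cR$ and $-\infty\le a<a'<b'<b<\infty$. Assume that $w$ is constant on $P=\{a<|x|<b\}$ and that $\nabla\psi$ is supported in $\{a'\le|x|\le b'\}$. For $0<|z|<\min\{a'-a,\,b-b'\}$ set
\[
u=w+\psi(\cdot-z).
\]
Then the superlevel sets of $u$ are balls and $u^*=w+\psi$. Moreover, $w+\psi$ is the Steiner symmetrization of $u$ along any subspace containing $z$. It is also the polarization of $u$ with respect to $\{x:|x|<|x-z|\}$.
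\end{lemma}

\begin{proof}
Let $t_0$ be the value of $w$ on $P$ and let $t_1=\psi(0)$. For $|x|\le a$ we have $w(x)\ge t_0$ and $\psi(x-z)=t_1$. For $|x|\ge b$ we have $w(x)\le t_0$ and $\psi(x-z)=0$. Therefore
\[
\{u>t\}=\begin{cases}
\{w>t\} &\mbox{if } 0\le t<t_0,\\
z+\{\psi>t-t_0\} &\mbox{if } t_0\le t<t_0+t_1,\\
\{w>t-t_1\} &\mbox{if } t\ge t_0+t_1 .
\end{cases}
\]
The same formula with $z=0$ gives the superlevel sets of $w+\psi$. Each rearrangement in the statement fixes $B_r$ and maps $z+B_r$ to $B_r$.
\end{proof}

The choice $a=-\infty$ corresponds to the plateau $P=B_b$. We call $u$ a \emph{sliding counterexample} if it is as in Lemma \ref{lm:slide} and $\|\cL u\|_p<\|\cL(w+\psi)\|_p$.

\begin{lemma}[First variation]\label{lm:first}
Let $1<p<\infty$ and let $w,\psi$ be as in Lemma \ref{lm:slide}. If
\begin{equation}\label{crit}
\int_{\R^N}J(\cL w)\,\Delta\cL\psi\,dx<0,
\end{equation}
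then there exists a sliding counterexample.
\end{lemma}

\begin{proof}
The function $\Theta(z)=\int J(\cL w(x))\,\cL\psi(x-z)\,dx$ is smooth and radial, and \eqref{crit} says that $\Delta\Theta(0)<0$. Hence $\Theta(z)<\Theta(0)$ for small $z\ne0$. For every fixed $z$ we have
\[
\|\cL(w+\eps\,\psi(\cdot-z))\|_p^p=\|\cL w\|_p^p+\eps\,p\,\Theta(z)+o(\eps)\qquad\mbox{as }\eps\to0 .
\]
So we can take $u=w+\eps\,\psi(\cdot-z)$, with $z\neq0$ small and then $\eps>0$ small.
\end{proof}

\subsection{Thin radial layers}
Let $\cV$ be the space of functions $v\in C^\infty(\R)$ such that $v'$ has compact support and $v$ vanishes near $+\infty$. For $v\in\cV$ and small $\delta>0$ we define $v_\delta\in C_c^\infty(\R^N)$ by
\[
v_\delta(x)=v\left(\frac{|x|-1}{\delta}\right).
\]
The next lemma reduces computations with such functions to the real line.

\begin{lemma}\label{lm:layer}
Let $v\in\cV$ and $j\in\{0,1\}$. There is a constant $C$ such that, for all small $\delta$,
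\begin{equation}\label{layerbound}
|\Delta^j\cL v_\delta(x)|\le C\,\big(\delta+\big||x|-1\big|\big)^{-s-2j}\ \mbox{ in }\R^N,\qquad
|\Delta^j\cL v_\delta(x)|\le C\,|x|^{-N-s}\ \mbox{ for }|x|\ge2 .
\end{equation}
Moreover, locally uniformly for $y\in\R$,
\begin{equation}\label{layerlimit}
\lim_{\delta\to0}\delta^{s+2j}\,(\Delta^j\cL v_\delta)\big((1+\delta y)\,e\big)=\Lambda v^{(2j)}(y).
\end{equation}
In particular, $|\Lambda v(y)|\le C\,(1+|y|)^{-s}$.
\end{lemma}

\begin{proof}
Let $v'$ be supported in $[-R,R]$ and assume $R\,\delta\le1/4$. Set $W_\delta(\xi)=v_\delta(e+\delta\xi)$. The derivatives of $W_\delta$ of any given order are bounded uniformly in $\delta$. They converge locally uniformly to those of $v(\xi\cdot e)$. Since
\[
\delta^{s+2j}\,(\Delta^j\cL v_\delta)(e+\delta\xi)=\cL\Delta^jW_\delta(\xi),
\]
dominated convergence in \eqref{defL} gives \eqref{layerlimit}. The same identity gives $|\Delta^j\cL v_\delta|\le C\,\delta^{-s-2j}$ everywhere.

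If $d=||x|-1|\ge2R\,\delta$, then $v_\delta$ is constant in the ball of radius $d/2$ around $x$. By differentiating \eqref{flat} we get $|\Delta^j\cL v_\delta(x)|\le C\,d^{-s-2j}$. This proves the first bound in \eqref{layerbound}. The second one follows from \eqref{flat} too, because $v_\delta$ vanishes outside $B_{5/4}$.
\end{proof}

\section{Concentrated bumps}

\subsection{The cost of a bump}
Given $\varphi\in\cR$, we set $h=\cL\varphi$ and
\[
\varphi_{\delta,z}(x)=\delta^s\,\varphi\left(\frac{x-z}{\delta}\right),\qquad\mbox{so that}\qquad \cL\varphi_{\delta,z}(x)=h\left(\frac{x-z}{\delta}\right).
\]
For $1\le p<\infty$ and $F\in\R$ we define
\[
\Psi_\varphi(F)=\int_{\R^N}\big(|F+h(y)|^p-|F|^p\big)\,dy .
\]
Since $h\in L^1\cap L^\infty$, the integrand is bounded by $C\,|h|$ when $F$ stays in a bounded set. Thus $\Psi_\varphi$ is finite and continuous, and $\Psi_\varphi(0)=\|h\|_p^p>0$. By using $\int h\,dy=0$ and Taylor's formula, we get
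\begin{equation}\label{largeF}
c\,(p-1)\,|F|^{p-2}\,\|h\|_2^2\le\Psi_\varphi(F)\le C\,|F|^{p-2}\,\|h\|_2^2\qquad\mbox{for }|F|\ge2\,\|h\|_\infty,
\end{equation}
with $c,C>0$ depending only on $p$.

\begin{lemma}\label{lm:bump}
Let $w\in C_c^\infty(\R^N)$, $\varphi\in\cR$ and $z\in\R^N$. As $\delta\to0$ we have
\begin{align}
\|\cL(w+\varphi_{\delta,z})\|_p^p&=\|\cL w\|_p^p+\delta^N\,\Psi_\varphi(\cL w(z))+o(\delta^N)\qquad\mbox{if }1\le p<\infty,\label{bumpp}\\
\|\cL(w+\varphi_{\delta,z})\|_\infty&\to\max\big\{\|\cL w\|_\infty,\ \|\cL w(z)+h\|_\infty\big\}.\label{bumpinf}
\end{align}
\end{lemma}

\begin{proof}
Let $f=\cL w$. By a change of variables,
\[
\|f+\cL\varphi_{\delta,z}\|_p^p-\|f\|_p^p=\delta^N\int_{\R^N}\big(|f(z+\delta y)+h(y)|^p-|f(z+\delta y)|^p\big)\,dy .
\]
The integrand is bounded by $C\,|h(y)|$, so \eqref{bumpp} follows by dominated convergence. The limit \eqref{bumpinf} holds because $f$ is bounded and continuous, and $h$ vanishes at infinity.
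\end{proof}

\begin{proposition}\label{prop:top}
Let $1\le p<\infty$. Assume that for some $\varphi\in\cR$ the function $\Psi_\varphi$ is not nondecreasing on $(0,\infty)$. Then there exists a sliding counterexample.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:top}, the quotient $\cL\chi(z)/\cL\chi(0)$ takes every value in some interval $(1,\theta_0)$ as $z$ ranges over $B_1\setminus\{0\}$. If we had $\Psi_\varphi(\theta F)\ge\Psi_\varphi(F)$ for all $F>0$ and all $\theta\in(1,\theta_0)$, then by iteration $\Psi_\varphi$ would be nondecreasing. Hence there are $\kappa>0$ and $z\in B_1\setminus\{0\}$ such that
\[
\Psi_\varphi(\kappa\,\cL\chi(z))<\Psi_\varphi(\kappa\,\cL\chi(0)).
\]
For small $\delta$, Lemma \ref{lm:slide} applies to $w=\kappa\chi$ and $\psi=\varphi_{\delta,0}$, with $P=B_1$. By \eqref{bumpp}, the function $\kappa\chi+\varphi_{\delta,z}$ is a sliding counterexample.
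\end{proof}

\begin{corollary}[Case $p<2$]\label{cor:a}
If $0<s<2$ and $1\le p<2$, there exists a sliding counterexample.
\end{corollary}

\begin{proof}
Take any $\varphi\in\cR$. Then $\Psi_\varphi$ is continuous and positive at $0$, and it tends to $0$ at $+\infty$ by \eqref{largeF}. So Proposition \ref{prop:top} applies.
\end{proof}

\subsection{Large exponents}
For $p>2$ we look for a bump such that the negative part of $h$ outweighs the positive part. We find it among bumps with a steep, asymmetric edge.

Let $\cV_-$ be the set of nonzero nonincreasing functions in $\cV$. If $v\in\cV_-$, then by \eqref{flat} the function $\Lambda v$ is positive to the left of the support of $v'$, and negative to the right of it. Moreover, the function $\check v(y)=v(-\infty)-v(-y)$ belongs to $\cV_-$ and
\begin{equation}\label{reflect}
\Lambda\check v(y)=-\Lambda v(-y).
\end{equation}

\begin{lemma}\label{lm:asym}
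Let $0<s<2$.
\begin{itemize}
\item[(i)] If $2<p<\infty$ and $s\,(p-1)>1$, there exists $v\in\cV_-$ with $I(v):=\int_\R J(\Lambda v)\,dy<0$.
\item[(ii)] There exists $v\in\cV_-$ with $-\min\Lambda v>\max\Lambda v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integral converges absolutely by Lemma \ref{lm:layer}, and $I(\check v)=-I(v)$ by \eqref{reflect}. So it is enough to show that $I$ does not vanish identically on $\cV_-$.

Assume that it does. Fix $v\in\cV_-$ and set $a=|\Lambda v|^{p-2}$. This function is continuous, nonnegative and nonzero, and it vanishes at infinity. Given $\zeta\in\cV_-$, we differentiate $I(v+\eps\zeta)$ at $\eps=0^+$. The difference quotients of the integrand are bounded by $C\,(1+|y|)^{-s(p-1)}$, so we obtain
\begin{equation}\label{liouville}
\int_\R a\,\Lambda\zeta\,dy=0 .
\end{equation}
Every function in $C_c^\infty(\R)$ is the difference of two elements of $\cV_-$. Hence \eqref{liouville} holds for all $\zeta\in C_c^\infty(\R)$. If $\zeta$ is a mollifier, it follows that $\Lambda(a*\zeta)=0$ on $\R$. But $a*\zeta$ vanishes at infinity and attains a positive maximum, where $\Lambda(a*\zeta)>0$ by \eqref{defL}. This is a contradiction.

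(ii) By \eqref{reflect}, it is enough to find $v\in\cV_-$ with $\max\Lambda v\ne-\min\Lambda v$. Take any $v_1\in\cV_-$, and assume that $\max\Lambda v_1=-\min\Lambda v_1=:m$, since otherwise we are done. Choose $R$ such that $|\Lambda v_1|\le m/2$ outside $[-R,R]$. Then choose $v_2\in\cV_-$ with $v_2'$ supported in $(R,\infty)$, so that $\Lambda v_2>0$ on $[-R,R]$. For small $\eps>0$, the function $v=v_1+\eps v_2$ satisfies $\max\Lambda v>m>-\min\Lambda v$.
\end{proof}

\begin{proposition}[Case $s\,(p-1)>1$]\label{prop:d}
Let $0<s<2$ and $2<p\le\infty$, with $s\,(p-1)>1$. Then there exists a sliding counterexample.
\end{proposition}

\begin{proof}
{\it Case $p<\infty$.} Let $v$ be as in Lemma \ref{lm:asym}(i). Then $v_\eps\in\cR$ for small $\eps$. By \eqref{layerbound}, the integral of $J(\cL v_\eps)$ over $\{|x|\ge2\}$ is bounded uniformly in $\eps$. Writing $|x|=1+\eps y$ in $B_2$, we get
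\[
\eps^{s(p-1)-1}\int_{\R^N}J(\cL v_\eps)\,dx=\sigma_N\int_{-1/\eps}^{1/\eps}J\big(\eps^s\,\cL v_\eps((1+\eps y)e)\big)\,(1+\eps y)^{N-1}\,dy+O\big(\eps^{s(p-1)-1}\big).
\]
The last integrand is bounded by $C\,(1+|y|)^{-s(p-1)}$. By \eqref{layerlimit}, the right hand side converges to $\sigma_N\,I(v)<0$. So we can fix $\varphi=v_\eps\in\cR$ with $\int J(h)\,dx<0$.

Since $p>2$, the function $J$ is locally Lipschitz. Therefore $\Psi_\varphi$ is of class $C^1$, with
\[
\Psi_\varphi'(F)=p\int_{\R^N}\big(J(F+h)-J(F)\big)\,dy,\qquad \Psi_\varphi'(0)=p\int_{\R^N}J(h)\,dy<0 .
\]
Proposition \ref{prop:top} gives the conclusion.

\vskip.2cm\noindent
{\it Case $p=\infty$.} Let $v$ be as in Lemma \ref{lm:asym}(ii). By Lemma \ref{lm:layer}, the maximum and the minimum of $\eps^s\cL v_\eps$ converge to those of $\Lambda v$. So we can fix $\varphi=v_\eps\in\cR$ with $-\min h>\max h$. Take $w=\kappa\chi$. If $\kappa>0$ is small enough, the right hand side of \eqref{bumpinf} equals $-\min h-\kappa\,\cL\chi(z)$ for every $z\in B_1$. By Lemma \ref{lm:top}, this number is smaller for $z\ne0$ than for $z=0$. Hence, for fixed $z\in B_1\setminus\{0\}$ and small $\delta$, the function $\kappa\chi+\varphi_{\delta,z}$ is a sliding counterexample.
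\end{proof}

\section{A plateau on the nodal set}

This section deals with case (c), and completes the proofs of Theorems \ref{main1} and \ref{main2}.

\subsection{The model on the line}
We fix an even function $\eta\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$, with $\eta=1$ on $[-1,1]$ and support contained in $[-R,R]$. We set
\begin{equation}\label{profile}
v(y)=-\int_y^\infty\eta(t)\,dt,\qquad k=\Lambda v .
\end{equation}
Then $v\in\cV$, and $v(y)-y$ is a nonincreasing function with a plateau on $[-1,1]$.

\begin{lemma}\label{lm:k}
The function $k$ is smooth and odd. It satisfies $k>0$ on $(0,\infty)$, $k'>0$ on $[-1,1]$, $|k'(y)|\le C\,(1+|y|)^{-1-s}$ and
\[
\lim_{y\to+\infty}y^s\,k(y)=\ell>0 .
\]
\end{lemma}

\begin{proof}
The function $v-v(0)$ is odd, hence so is $k$. For $y,t>0$ we have
\[
2v(y)-v(y+t)-v(y-t)=\int_0^t\big(\eta(y-\tau)-\eta(y+\tau)\big)\,d\tau\ge0,
\]
and for large $t$ this equals $2\,(v(y)-v(0))>0$. So $k(y)>0$ by \eqref{defL}. The derivative $k'=\Lambda\eta$ has the stated decay. It is positive on $[-1,1]$, because $\eta$ attains its maximum at each point of this interval. Finally, for $y>R$, formula \eqref{flat} and an integration by parts give
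\[
k(y)=\frac{c_{1,s}}{s}\int_\R\frac{\eta(t)}{(y-t)^s}\,dt,
\]
and the limit follows.
\end{proof}

\begin{lemma}\label{lm:line}
Let $0<s<2$ and $2<p<\infty$. There exists $\psi\in\cV_-$, with $\psi'$ supported in $(-1,1)$, such that
\[
\int_\R J(k)\,\Lambda\psi''\,dy<0 .
\]
\end{lemma}

\begin{proof}
Let $g=J(k)$ and $a=g'=(p-1)\,|k|^{p-2}\,k'$. The function $a$ is even, bounded and continuous, and $a\ge0$ on $[-1,1]$. Since $p>2$ and $k(0)=0$, we also have
\begin{equation}\label{a0}
a(0)=0 .
\end{equation}
This is the property that fails for $p=2$.

\vskip.2cm\noindent
{\bf Step 1: a positive weighted integral.} We claim that
\begin{equation}\label{positive}
\int_\R\frac{a(y)}{|y|^{1+s}}\,dy\in(0,+\infty].
\end{equation}
The negative part of $a$ is bounded and vanishes on $[-1,1]$. So we can apply the Fubini--Tonelli theorem to the positive and negative parts separately, and obtain
\[
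\int_0^\infty\frac{a(y)}{y^{1+s}}\,dy=(1+s)\int_0^\infty a(y)\int_y^\infty\frac{dt}{t^{2+s}}\,dy=(1+s)\int_0^\infty\frac{g(t)}{t^{2+s}}\,dt .
\]
The last integral is positive, possibly infinite, since $g>0$ on $(0,\infty)$.

\vskip.2cm\noindent
{\bf Step 2: choice of the scale.} By Lemma \ref{lm:k}, the function $k(y)/y$ is nonnegative and integrable. For $\tau>0$ we set
\[
m(\tau)=\int_\R a(\tau y)\,\frac{k(y)}{y}\,dy=\int_\R a(y)\,\frac{k(y/\tau)}{y}\,dy .
\]
By \eqref{a0} and dominated convergence, $m(\tau)\to0$ as $\tau\to0$. On the other hand, for $y\ne0$,
\[
0\le\tau^{-s}\,\frac{k(y/\tau)}{y}\le\frac{C}{|y|^{1+s}},\qquad \lim_{\tau\to0}\tau^{-s}\,\frac{k(y/\tau)}{y}=\frac{\ell}{|y|^{1+s}} .
\]
We use Fatou's lemma on $[-1,1]$ and dominated convergence outside. Together with \eqref{positive}, this gives
\[
\liminf_{\tau\to0}\tau^{-s}\,m(\tau)\ge\ell\int_\R\frac{a(y)}{|y|^{1+s}}\,dy>0 .
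\]
Hence $m(\tau)>0$ for all small $\tau$. The function $m$ is of class $C^1$ on $(0,\infty)$ and tends to $0$ at the origin. So there is $\tau\in(0,1/R)$ such that
\[
0<m'(\tau)=-\frac1{\tau^2}\int_\R a(y)\,k'(y/\tau)\,dy .
\]

\vskip.2cm\noindent
{\bf Step 3: conclusion.} Let $\omega(y)=\eta(y/\tau)$ and $\psi(y)=\int_y^\infty\omega(t)\,dt$. Then $\psi\in\cV_-$, and $\psi'=-\omega$ is supported in $(-1,1)$. Since $\Lambda\omega(y)=\tau^{-s}\,k'(y/\tau)$, an integration by parts yields
\[
\int_\R g\,\Lambda\psi''\,dy=-\int_\R g\,(\Lambda\omega)'\,dy=\int_\R a\,\Lambda\omega\,dy=-\tau^{2-s}\,m'(\tau)<0 .\qedhere
\]
\end{proof}

\subsection{The radial construction}
We now place the model on a sphere where the fractional Laplacian of a radial function vanishes.

\begin{lemma}\label{lm:background}
There exists $U\in\cR$ such that $\partial_rU=-1$ for $3/4\le|x|\le5/4$ and $\cL U=0$ on $\{|x|=1\}$.
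\end{lemma}

\begin{proof}
Let $U_0\in\cR$ satisfy the first condition. Take $U_1\in\cR$ supported in $B_{1/2}$, and $U_2\in\cR$ constant on $B_2$. By \eqref{flat}, we have $\cL U_1<0<\cL U_2$ on the unit sphere. So it is enough to add to $U_0$ a suitable nonnegative multiple of $U_1$ or of $U_2$.
\end{proof}

\begin{proposition}[Case $(1-s)\,p<2$]\label{prop:c}
Let $0<s<2$ and $2<p<\infty$, with $\beta:=2-(1-s)\,p>0$. Then there exists a sliding counterexample.
\end{proposition}

\begin{proof}
Let $v$, $\psi$ and $U$ be given by \eqref{profile}, Lemma \ref{lm:line} and Lemma \ref{lm:background}. For $0<\delta<1/(4R)$ we set
\[
w=U+\delta\,v_\delta .
\]
Its radial derivative is $\partial_rU+\eta((|x|-1)/\delta)$. This is nonpositive everywhere, and vanishes on $P=\{1-\delta<|x|<1+\delta\}$. Thus $w\in\cR$, and $w$ is constant on $P$. Moreover, $\psi_\delta\in\cR$ and its gradient is supported in a compact annulus contained in $P$. By Lemma \ref{lm:first}, it is enough to show that
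\[
Q_\delta:=\int_{\R^N}J(\cL w)\,\Delta\cL\psi_\delta\,dx<0\qquad\mbox{for small }\delta .
\]
For $|y|<1/\delta$ we define
\[
f_\delta(y)=\delta^{s-1}\,\cL w\big((1+\delta y)e\big),\qquad G_\delta(y)=\delta^{s+2}\,(\Delta\cL\psi_\delta)\big((1+\delta y)e\big).
\]
By \eqref{layerbound}, the region $\{|x|\ge2\}$ gives a bounded contribution to $Q_\delta$. Since $\beta=1+s-(1-s)(p-1)$, we obtain
\begin{equation}\label{Qdelta}
\delta^\beta\,Q_\delta=\sigma_N\int_{-1/\delta}^{1/\delta}J(f_\delta(y))\,G_\delta(y)\,(1+\delta y)^{N-1}\,dy+O(\delta^\beta).
\end{equation}
The function $\cL U$ is Lipschitz and vanishes on the unit sphere. Therefore
\[
\delta^{s-1}\,\big|\cL U((1+\delta y)e)\big|\le C\,\delta^s\,|y| .
\]
By Lemma \ref{lm:layer}, it follows that $f_\delta\to k$ and $G_\delta\to\Lambda\psi''$ pointwise. For $|y|<1/\delta$ we have $\delta^s|y|\le(1+|y|)^{(1-s)_+}$. Using \eqref{layerbound} again, we get
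\[
|J(f_\delta(y))\,G_\delta(y)|\le C\,(1+|y|)^{(1-s)_+(p-1)-2-s}.
\]
The exponent equals $-1-\beta$ if $s<1$, and $-2-s$ if $s\ge1$. In both cases the bound is integrable. We can thus pass to the limit in \eqref{Qdelta}, and Lemma \ref{lm:line} gives
\[
\lim_{\delta\to0}\delta^\beta\,Q_\delta=\sigma_N\int_\R J(k)\,\Lambda\psi''\,dy<0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
By Lemma \ref{lm:slide}, it is enough to find a sliding counterexample. In cases (a), (c) and (d), this is done in Corollary \ref{cor:a}, Proposition \ref{prop:c} and Proposition \ref{prop:d}.

In case (b), take $w=\chi$ and any $\psi\in\cR$ supported in $B_{1/2}$. By Plancherel's theorem,
\[
\int_{\R^N}\cL\chi\,\Delta\cL\psi\,dx=-\int_{\R^N}\psi\,\Delta^2(-\Delta)^{s-1}\chi\,dx .
\]
This is negative by Lemma \ref{lm:top}, applied with $2s-2\in(0,2)$ in place of $s$. So Lemma \ref{lm:first} applies.

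Finally, the pairs $(s,p)$ not covered by (a)--(d) are those with $p=2$ and $s\le1$, where \eqref{PS} is known, and those with $s<1$ and $2/(1-s)\le p\le1+1/s$. The latter condition forces $2s\le1-s^2$, that is $s\le\sqrt2-1$. It also forces $s\,p\le1+s\le\sqrt2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
For $p=2$ and $s\le1$ the inequality is classical, see \cite{Ba,BS}. Assume now that $p<2$, or $p=\infty$, or $p=2$ and $s>1$. By Lemma \ref{lm:slide}, after a rigid motion, the sliding counterexamples found above work for $u\mapsto u^\sharp$ as well.

We are left with $2<p<\infty$ and arbitrary $s\in(0,2)$. Take $\varphi\in\cR$ supported in $B_1$, and let $z_0=3e_1$. Then $\cL\varphi(z_0)<0$ by \eqref{flat}. By \eqref{largeF}, we can fix $\kappa>0$ so large that $\Psi_\varphi(\kappa\,\cL\varphi(z_0))>\Psi_\varphi(0)$. Since $\cL\varphi$ vanishes at infinity and $\Psi_\varphi$ is continuous,
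\[
\Psi_\varphi(\kappa\,\cL\varphi(z))<\Psi_\varphi(\kappa\,\cL\varphi(z_0))\qquad\mbox{for all large }|z| .
\]
For such a point $z$ and small $\delta$, formula \eqref{bumpp} gives
\[
\|\cL(\kappa\varphi+\varphi_{\delta,z})\|_p<\|\cL(\kappa\varphi+\varphi_{\delta,z_0})\|_p .
\]
It remains to choose $z$ so that $u=\kappa\varphi+\varphi_{\delta,z}$ satisfies $u^\sharp=\kappa\varphi+\varphi_{\delta,z_0}$.

For the Steiner symmetrization in the last $k\le N-1$ variables, take $z=z_0+t\,e_N$ with $t$ large. The supports of the two bumps have disjoint projections on $\R^{N-k}$, so each bump is symmetrized separately. For the polarization, take $z=t\,e_1$ with $t$ large and $H=\{x_1<(3+t)/2\}$. Any other half-space is reduced to this one by a rigid motion.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{bessel}]
For $\eps\ge0$ we have the subordination formula
\begin{equation}\label{sub}
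(\eps^2-\Delta)^{s/2}u=\frac{s/2}{\Gamma(1-s/2)}\int_0^\infty\big(u-e^{-\eps^2t}\,e^{t\Delta}u\big)\,\frac{dt}{t^{1+s/2}} .
\end{equation}
The heat semigroup is a contraction on $L^p$, so
\[
\|(\eps^2-\Delta)^{s/2}u-\cL u\|_p\le\eps^s\,\|u\|_p .
\]
All our counterexamples satisfy a strict inequality between two functions in $C_c^\infty(\R^N)$. Hence they persist for $(\eps^2-\Delta)^{s/2}$ when $\eps$ is small. Replacing $u$ by $u(\cdot/\eps)$, we get counterexamples for $(1-\Delta)^{s/2}$.

For $p=2$ and $s<1$, the positive statements follow from \eqref{sub} with $2s$ in place of $s$. Indeed, each rearrangement preserves $\|u\|_2$ and does not decrease $\int u\,e^{t\Delta}u\,dx$, see \cite{Ba,LL}. For $s=1$ we have $\|(1-\Delta)^{1/2}u\|_2^2=\|u\|_2^2+\|\nabla u\|_2^2$, and the classical inequality applies.
\end{proof}

\section{The limit $s\to0$}

In this section $1<p<\infty$ and $0<s<1/p$. We compare both sides of \eqref{PS} with the weighted norm
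\[
X(u)=\big\||x|^{-s}\,u^*\big\|_p,
\]
which is finite for $u\in C_c^\infty(\R^N)$, since $s\,p<N$. The first estimate is the sharp Hardy inequality of Herbst \cite{He}, combined with the Riesz rearrangement inequality. A similar combination was used for the Gagliardo seminorm in \cite{FS}.

\begin{lemma}\label{lm:hardy}
For every nonnegative $u\in C_c^\infty(\R^N)$ we have $X(u)\le H_s\,\|\cL u\|_p$, where
\begin{equation}\label{Hs}
H_s=2^{-s}\,\frac{\Gamma\big(\frac{N}{2p}-\frac s2\big)\,\Gamma\big(\frac{N}{2p'}\big)}{\Gamma\big(\frac{N}{2p}\big)\,\Gamma\big(\frac{N}{2p'}+\frac s2\big)},\qquad p'=\frac{p}{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_s=(-\Delta)^{-s/2}$ be the Riesz potential. Herbst's inequality \cite{He} states that
\[
\big\||x|^{-s}I_sf\big\|_p\le H_s\,\|f\|_p\qquad\mbox{for } f\in L^p(\R^N),\quad 1<p<N/s .
\]
Let $f=|\cL u|$, so that $u\le I_sf$. For every $r>0$ there is a set $E$ with $|E|=|B_r|$ and $\int_{B_r}u^*=\int_Eu$. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL},
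\[
\int_{B_r}u^*\,dx\le\int_EI_sf\,dx\le\int_{B_r}I_s(f^*)\,dx .
\]
The function $g=|x|^{-sp}\,(u^*)^{p-1}$ is radially nonincreasing. Hence the layer cake formula and H\"older's inequality give
\[
X(u)^p=\int_{\R^N}u^*g\,dx\le\int_{\R^N}g\,I_s(f^*)\,dx\le X(u)^{p-1}\,\big\||x|^{-s}I_s(f^*)\big\|_p\le X(u)^{p-1}\,H_s\,\|f\|_p .\qedhere
\]
\end{proof}

For radially nonincreasing functions, Hardy's inequality can be reversed.

\begin{lemma}\label{lm:reverse}
For every nonnegative $u\in C_c^\infty(\R^N)$ we have $\|\cL u^*\|_p\le B_s\,X(u)$, where
\begin{equation}\label{Bs}
B_s=c_{N,s}\int_{\R^N}\frac{\big|1-|y|^{sp-N}\big|^{1/p}}{|e-y|^{N+s}}\,dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $u^*$ is bounded, Lipschitz and radial, and $s<1$, for $x\ne0$ we have
\[
\cL u^*(x)=c_{N,s}\,|x|^{-s}\int_{\R^N}\frac{u^*(x)-u^*(|y|\,x)}{|e-y|^{N+s}}\,dy .
\]
For fixed $y\ne0$, the difference $u^*(x)-u^*(|y|\,x)$ has the same sign for all $x$. We use $|\alpha-\gamma|^p\le|\alpha^p-\gamma^p|$ for $\alpha,\gamma\ge0$, and obtain
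\[
\int_{\R^N}\frac{|u^*(x)-u^*(|y|\,x)|^p}{|x|^{sp}}\,dx\le\left|\int_{\R^N}\frac{u^*(x)^p-u^*(|y|\,x)^p}{|x|^{sp}}\,dx\right|=\big|1-|y|^{sp-N}\big|\,X(u)^p .
\]
Minkowski's integral inequality gives the estimate. The integrand in \eqref{Bs} is $O(|y|^{-N/p})$ near $0$, it is $O(|y-e|^{1/p-N-s})$ near $e$, and it is $O(|y|^{-N-s})$ at infinity. So $B_s$ is finite, because $p>1$ and $s<1/p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
The inequality follows from Lemma \ref{lm:hardy} and Lemma \ref{lm:reverse}. Let now $s\le1/(2p)$. By \eqref{Hs} and \eqref{defL},
\[
H_s=1+O(s),\qquad c_{N,s}=\frac{s}{\sigma_N}\,\big(1+O(s)\big).
\]
The part of the integral in \eqref{Bs} over $\{|y-e|<2\}$ is bounded uniformly in $s$. If $|y-e|\ge2$, then $|y|\ge1$ and the numerator is at most $1$. Therefore
\[
B_s\le c_{N,s}\left(C(N,p)+\frac{\sigma_N\,2^{-s}}{s}\right)=1+O(s),
\]
which concludes the proof.
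\end{proof}

\begin{remark}
By Theorem \ref{main1}(a), for $1<p<2$ the best constant in Theorem \ref{main3} is strictly larger than $1$ for every $s\in(0,1/p)$, although it tends to $1$ as $s\to0$.
\end{remark}

\end{document}
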